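\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\title{Von Neumann equivalence and proper proximality without traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{problem}{Problem}

\newcommand{\ovt}{\, \overline{\otimes}\,}
\newcommand{\op}{{\rm op}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\actson}{{\, \curvearrowright \,}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\bK}{\mathbb K}

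\begin{document}

\begin{abstract}
We extend von Neumann equivalence to arbitrary von Neumann algebras and to locally compact second countable groups, and we show that it preserves proper proximality in both settings. For countable groups this invariance is due to Ishan, Peterson and Ruth. Our couplings need not carry a trace, so that type III algebras and non-unimodular groups are included. We also prove one-sided versions, in which one of the two finiteness conditions on a coupling is weakened to co-amenability. For countable groups and for finite factors, we show that the extended relation agrees with the original one.
\end{abstract}

\maketitle

\section{Introduction}

Measure equivalence compares two countable groups by letting them act on a common measure space, through commuting measure-preserving actions with fundamental domains of finite measure. Ishan, Peterson and Ruth \cite{IPR} allowed this space to be noncommutative. They call $\Gamma$ and $\Lambda$ von Neumann equivalent if $\Gamma \times \Lambda$ has a trace-preserving action on a semi-finite von Neumann algebra in which each group has a finite-trace fundamental domain, that is, a finite-trace projection whose translates sum to $1$. This relation contains both measure equivalence and isomorphism of group von Neumann algebras.

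They also gave a version for finite von Neumann algebras. A \emph{fundamental domain} for an inclusion $M \subset \cM$ is an intermediate type I factor $M \subset \cB(L^2M) \subset \cM$ in which $M$ is standardly represented. It is \emph{finite} if its minimal projections are finite in $\cM$. Two $\sigma$-finite finite von Neumann algebras $M$ and $N$ are equivalent in the sense of \cite{IPR} if some semi-finite algebra contains commuting copies of $M$ and $N^\op$ with finite fundamental domains. We will refer to the couplings of \cite{IPR}, for groups or for algebras, as \emph{tracial couplings}.

The main theorem of \cite{IPR} says that tracial couplings between countable groups preserve proper proximality. This property was introduced by Boutonnet, Ioana and Peterson \cite{BIP}, who established it for non-elementary hyperbolic groups and for lattices in non-compact semi-simple Lie groups, and used it to restrict Cartan subalgebras.

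Both notions have since been developed further. Ding, Kunnawalkam Elayavalli and Peterson \cite{DKEP} defined proper proximality for finite von Neumann algebras, and proved that $\Gamma$ has it exactly when $L\Gamma$ does. Ding and Peterson \cite{DP} use the definition for algebras of any type, and a version for measured groupoids is studied in \cite{FT}. Further invariants of von Neumann equivalence for countable groups were found in \cite{Is, Ba}. Drimbe and Vaes \cite{DV} proved rigidity theorems for W$^*$-correlations, which for II$_1$ factors define the same relation as tracial couplings. It is then natural to ask whether the invariance theorem holds for von Neumann algebras that do not come from groups. To our knowledge this was not known even for II$_1$ factors. We prove it for all von Neumann algebras, using the following definition.

\begin{defn}\label{defn:alg}
A von Neumann coupling between two von Neumann algebras $M$ and $N$ is a von Neumann algebra $\cM$ containing commuting copies of $M$ and $N^\op$, each with a fundamental domain, for which there exist faithful normal conditional expectations
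\[
E: (N^\op)' \cap \cM \to M, \qquad F: M' \cap \cM \to N^\op.
\]
We write $M \sim_{vNE} N$ if such a coupling exists.
\end{defn}

This is an equivalence relation. It is implied by the existence of a tracial coupling, and also by a finite index inclusion of separable factors of any type (Section~\ref{sec:couplings}).

\begin{thm}\label{thm:alg}
Let $M$ and $N$ be arbitrary von Neumann algebras with $M \sim_{vNE} N$. Then $M$ is properly proximal exactly when $N$ is.
\end{thm}

Problem 10 in \cite{IPR} asks for a notion of von Neumann equivalence for locally compact groups. This cannot be read off from the group algebras, since $L(SL_2(\mathbb R))$ is injective while the algebras of its lattices are not. We call a positive element $c \in \cM$ a \emph{cutoff} for an action $H \curvearrowright^\sigma \cM$ if $\int_H \sigma_h(c) \, dh = 1$.

\begin{defn}\label{defn:gp}
A von Neumann coupling between two locally compact second countable groups $G$ and $H$ is an action $G \times H \actson \cM$ on a von Neumann algebra such that each group has a cutoff, $\cM^H$ has a faithful normal $G$-invariant state, and $\cM^G$ has a faithful normal $H$-invariant state. We write $G \sim_{vNE} H$ if such a coupling exists.
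\end{defn}

This is again an equivalence relation. It is implied by measure equivalence of locally compact groups, in the form of \cite{DL, KKR} that includes non-unimodular groups. The dynamical definition of proper proximality makes sense for locally compact groups without change (Section~\ref{sec:pp}).

\begin{thm}\label{thm:gp}
Let $G$ and $H$ be locally compact second countable groups with $G \sim_{vNE} H$. Then $G$ is properly proximal exactly when $H$ is.
\end{thm}

Both results follow from one-sided statements, Theorems~\ref{thm:gponesided} and~\ref{thm:algonesided}, in which one of the two states or expectations need not be normal. Theorem~\ref{thm:gponesided} strengthens \cite[Theorem 6.9]{IPR} also for countable groups, and Example~\ref{ex:sharp} shows that none of its four hypotheses can be omitted. We record some consequences. For countable groups, the first assertion of (i) is in \cite{BIP}.

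\begin{cor}\label{cor:main}
\begin{enumerate}[$($i$)$]
\item A closed co-amenable subgroup of a properly proximal locally compact second countable group is properly proximal. A lattice is properly proximal exactly when the ambient group is.
\item Let $M \subset N$ be factors with separable preduals and a faithful normal conditional expectation. If $N$ is properly proximal and $M$ is co-amenable in $N$, then $M$ is properly proximal. If the index is finite, then $M$ is properly proximal exactly when $N$ is.
\item If $\Gamma$ is a properly proximal countable group, then no II$_1$ factor with property Gamma is von Neumann equivalent to $L\Gamma$.
\end{enumerate}
\end{cor}

Although our definitions ask for neither traces nor, in the case of groups, fundamental domains, they lead to no conflict of terminology.

\begin{thm}\label{thm:trace}
Two countable groups, or two finite factors, have a von Neumann coupling if and only if they have a tracial coupling.
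\end{thm}

On the other hand, a separable type III factor is never equivalent to a semi-finite factor (Proposition~\ref{prop:type}). So Theorem~\ref{thm:alg} cannot be reduced to the finite case by passing to an equivalent factor.

For groups we follow the outline of \cite{IPR}, which is to induce a function through two fundamental domains and show that the results agree at infinity. Their comparison uses a finite trace on $L\Lambda \ovt \cM^\Lambda$, which is unavailable here. We replace it with a reciprocity formula of mass transport type (Lemma~\ref{lem:reciprocity}). For algebras we induce conditional expectations instead of states. Two techniques in that argument come from \cite{DKEP, DP}: compressing by a Jones projection, and checking commutation at infinity on generators.

\section{Preliminaries and notation}

Von Neumann algebras are non-zero, inclusions are unital, and separability is assumed only where stated. A conditional expectation is a unital completely positive bimodular map, not necessarily normal. Groups are locally compact and second countable, with a left Haar measure. The modular function $\Delta$ of a group $H$ satisfies
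\[
\int f(ht) \, dh = \Delta(t)^{-1} \int f(h) \, dh, \qquad \int f(h^{-1}) \Delta(h)^{-1} \, dh = \int f(h) \, dh.
\]
We write $\check f(h) = f(h^{-1})$, $L_sf(h) = f(s^{-1}h)$ and $R_tf(h) = f(ht)$. Actions are continuous, meaning that $g \mapsto \omega \circ \sigma_g$ is norm continuous for each normal functional $\omega$. The facts recalled in this section can be found in \cite{Ta}.

\subsection{Standard forms}

Let $\varphi$ be a faithful normal semi-finite weight on $\cM$, with GNS map $\mathfrak n_\varphi \ni a \mapsto \hat a \in L^2\cM$ and modular conjugation $J$. Then
\begin{equation}\label{eq:leftright}
a J \hat b = J b J \hat a \qquad (a, b \in \mathfrak n_\varphi).
\end{equation}
An action $\sigma$ has a canonical implementation $\sigma^0$ on $L^2\cM$, the Koopman representation, which commutes with $J$. If $\varphi \circ \sigma_g = \lambda \varphi$, then $\sigma_g^0 \hat a = \lambda^{-1/2} \widehat{\sigma_g(a)}$. A representation is mixing if its coefficients vanish at infinity.

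A faithful normal conditional expectation $E: P \to M$ gives an isometry $V: L^2M \to L^2P$ with
\begin{equation}\label{eq:jones}
Vb = bV, \qquad VJ_M = J_PV, \qquad V^*xV = E(x) \qquad (b \in M, \ x \in P).
\end{equation}
The vectors $xV\xi$, for $x \in P$ and $\xi \in L^2M$, span a dense subspace of $L^2P$.

\subsection{The continuous core}\label{sec:core}

The core $c(\cM) = \cM \rtimes_{\sigma^\varphi} \mathbb R$ has a canonical faithful normal semi-finite trace $\Tr$. The inclusion $\cM \subset c(\cM)$ and this trace do not depend on $\varphi$. Each $\varphi$ gives a positive non-singular operator $h_\varphi$ affiliated with $c(\cM)$ such that $h_\varphi^{it}$ implements $\sigma_t^\varphi$. The projections $p_n^\varphi = 1_{[1/n, n]}(h_\varphi)$, $n \geq 2$, increase to $1$ and satisfy
\begin{equation}\label{eq:core}
\Tr(p_n^\varphi x p_n^\varphi) = C_n \varphi(x) \qquad (x \in \cM_+)
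\end{equation}
for constants $0 < C_n < \infty$. Automorphisms of $\cM$ extend functorially to trace-preserving automorphisms of $c(\cM)$. The extension of an automorphism that preserves $\varphi$ fixes $h_\varphi$.

\section{Properly proximal groups and von Neumann algebras}\label{sec:pp}

For a group $G$, let $\cS(G)$ be the $C^*$-algebra of those $f \in C_b(G)$ such that $s \mapsto L_sf$ is norm continuous and $R_tf - f \in C_0(G)$ for all $t \in G$. We say that $G$ is \emph{properly proximal} if $\cS(G)$ has no left-invariant state.

Equivalently, $G$ acts continuously on a compact Hausdorff space $X$ that has no invariant probability measure, and some $\eta \in {\rm Prob}(X)$ satisfies $gt\eta - g\eta \to 0$ weak$^*$ as $g \to \infty$, for all $t \in G$. Indeed, given $X$ and $\eta$, integration against $g\eta$ defines a unital positive equivariant map $C(X) \to \cS(G)$. In the other direction, take the spectrum of $\cS(G)$ and the point mass at $e$. For countable groups this is the definition in \cite{BIP}.

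For a von Neumann algebra $M$, let $\bK(L^2M)$ denote the compact operators. Let $\partial M$ be the set of states on $\cB(L^2M)$ that vanish on $\bK(L^2M)$ and restrict to normal states on $M$ and on $M'$. Set
\begin{align*}
\bK^{\infty,1}(M) &= \{ K \in \cB(L^2M) \mid \varphi(K) = 0 \text{ for all } \varphi \in \partial M \}, \\
\bS(M) &= \{ T \in \cB(L^2M) \mid [T, a] \in \bK^{\infty,1}(M) \text{ for all } a \in M' \}.
\end{align*}

These are the spaces of \cite{DKEP, DP}. There, $\bK^{\infty,1}(M)$ is a closure of $\bK(L^2M)$. By \cite[Proposition 2.4]{DKEP} it is the common kernel of the functionals $\varphi$ that vanish on $\bK(L^2M)$ and for which $a \mapsto \varphi(aT)$ and $a \mapsto \varphi(Ta)$ are normal on $M$ and on $M'$, for every $T$. To compare the two descriptions, consider three commuting projections in $\cB(L^2M)^{**}$: the normal central projections of $M^{**}$ and of $(M')^{**}$, and the central projection complementary to $\bK(L^2M)^{**}$. If $p$ is their product, then the functionals above are the normal functionals of the corner $p\cB(L^2M)^{**}p$. The normal states of this corner are the elements of $\partial M$, and they span its predual.

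The space $\bS(M)$ is an operator system and an $M$-bimodule containing $M$. The algebra $M$ is \emph{properly proximal} if there is no conditional expectation $\bS(zM) \to zM$ for any non-zero central projection $z \in M$ \cite[Section 6]{DP}. For finite $M$, this amounts to the absence of an $M$-central state on $\bS(M)$ that is normal on $M$ \cite[Theorem 6.2]{DKEP}.

\begin{lem}\label{lem:criterion}
The algebra $M$ fails to be properly proximal if and only if there is a completely positive $M$-bimodular map $\Phi: \bS(M) \to M$ with $\Phi(1) \neq 0$. In that case $\Phi(1)$ can be taken to be a central projection.
\end{lem}
\begin{proof}
Let $z \in M$ be a central projection, so that $z = JzJ$ and $L^2(zM) = zL^2M$. Composition with the compression by $z$ takes $\partial(zM)$ into $\partial M$. The restriction of a state in $\partial M$ to $\cB(zL^2M)$ is zero or a multiple of a state in $\partial(zM)$. Hence compression maps $\bS(M)$ into $\bS(zM)$, and extension by zero maps $\bS(zM)$ into $\bS(M)$.

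A conditional expectation $\bS(zM) \to zM$, composed with the compression, therefore gives a map $\Phi$ with $\Phi(1) = z$. Conversely, given $\Phi$, the element $d = \Phi(1)$ is positive and central. Choose $\varepsilon > 0$ with $z = 1_{[\varepsilon, \infty)}(d) \neq 0$. Then $S \mapsto (zd)^{-1} z\Phi(S \oplus 0)$ is a conditional expectation from $\bS(zM)$ onto $zM$.
\end{proof}

\begin{lem}\label{lem:tensor}
Let $P = N \ovt Q$ act on $L^2N \otimes L^2Q$. Let $\psi$ be a state on $\cB(L^2N \otimes L^2Q)$ that is normal on $P$ and on $P'$ and vanishes on $\bK(L^2N) \otimes 1$. Then
\[
\psi(x^* [T \otimes 1, a] y) = 0 \qquad (T \in \bS(N), \ a \in P', \ x, y \in P).
\]
\end{lem}
\begin{proof}
Let $(\pi, \mathcal K, \zeta)$ be the GNS representation of $\psi$. Let $\mathcal K_1 \subset \mathcal K$ be the intersection of the normal parts of the commuting representations $\pi_{|P}$ and $\pi_{|P'}$. Both algebras preserve $\mathcal K_1$ and act normally on it. Put
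\[
\mathcal K_0 = \{ \eta \in \mathcal K_1 \mid \pi(k \otimes 1)\eta = 0 \text{ for all } k \in \bK(L^2N) \}.
\]
This closed subspace contains $\zeta$. It is invariant under $N \otimes 1$, $N' \otimes 1$, $1 \otimes Q$ and $1 \otimes Q'$, and hence by normality under $P$ and $P'$. The compression $\Theta$ of $\pi$ to $\mathcal K_0$ is therefore bimodular over $P$ and $P'$, and restricts to a normal representation of each.

For a unit vector $\eta \in \mathcal K_0$, the state $S \mapsto \langle \Theta(S \otimes 1)\eta, \eta \rangle$ belongs to $\partial N$. So $\Theta$ vanishes on $\bK^{\infty,1}(N) \otimes 1$, and $\Theta(T \otimes 1)$ commutes with $\Theta(N' \otimes 1)$. It also commutes with $\Theta(1 \otimes Q')$, and hence with all of $\Theta(P')$. Thus
\[
\psi(x^*[T \otimes 1, a]y) = \langle [\Theta(T \otimes 1), \Theta(a)] \pi(y)\zeta, \pi(x)\zeta \rangle = 0. \qedhere
\]
\end{proof}

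\section{Von Neumann couplings}\label{sec:couplings}

A fundamental domain for $N^\op \subset \cM$ gives a decomposition
\begin{equation}\label{eq:split}
\cM = \cB(L^2N) \ovt Q, \qquad N^\op = N' \otimes 1, \qquad (N^\op)' \cap \cM = N \ovt Q,
\end{equation}
where $Q$ is the relative commutant of the type I factor.

\begin{examp}\label{ex:tracial}
Tracial couplings give von Neumann couplings. For countable groups a fundamental domain is a cutoff, and \cite[Proposition 4.2]{IPR} provides the invariant states.

For algebras, first cut by a non-zero central projection so that the center of $\cM$ is $\sigma$-finite. The fundamental domains survive because they are factors. The algebra $Q$ in \eqref{eq:split} is now finite with $\sigma$-finite center. So $N \ovt Q$ has a faithful normal tracial state, and we let $E$ be the trace-preserving expectation onto $M$. We obtain $F$ in the same way.
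\end{examp}

\begin{examp}\label{ex:subfactor}
Let $M \subset N$ have separable preduals and a faithful normal conditional expectation, and put $\cM = \cB(L^2N) \ovt \cB(\ell^2)$. The $M$-modules $L^2N \otimes \ell^2$ and $L^2M \otimes \ell^2$ are isomorphic, so both $M$ and $N^\op = N' \otimes 1$ have fundamental domains. Tensoring the expectation with a faithful normal state on $\cB(\ell^2)$ gives $E$. In the same way, a conditional expectation $M' \to N'$ inside $\cB(L^2N)$ gives a conditional expectation $F: M' \cap \cM \to N^\op$.

The existence of an expectation $M' \to N'$ is the definition of co-amenability of $M$ in $N$. For a subfactor of finite index it can be chosen faithful and normal \cite{Ko}, and then $\cM$ is a von Neumann coupling.
\end{examp}

\begin{examp}\label{ex:ME}
A measure equivalence coupling in the sense of \cite{DL, KKR} is a non-singular $G \times H$-space $\Omega$ that is isomorphic to $G \times Y$ as a $G$-space and to $H \times X$ as an $H$-space. In addition, $X$ carries a $G$-invariant and $Y$ an $H$-invariant probability measure in the given measure classes. Then $L^\infty(\Omega)$ is a von Neumann coupling, with cutoffs coming from $C_c(G)$ and $C_c(H)$.
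\end{examp}

The compositions in the next proof are those of \cite[Sections 5 and 7]{IPR}.

\begin{prop}
The relations in Definitions~\ref{defn:alg} and~\ref{defn:gp} are equivalence relations.
\end{prop}
\begin{proof}
For algebras, $\cB(L^2M)$ gives reflexivity and $\cM^\op$ gives symmetry. Let $\cM = Q \ovt \cB(L^2N)$ couple $M$ and $N$, and let $\cN = \cB(L^2N) \ovt P$ couple $N$ and $K$. The algebra $\mathcal P = Q \ovt \cB(L^2N) \ovt P$ contains $\cM \otimes 1$ and $1 \otimes \cN$, and hence fundamental domains for $M$ and $K^\op$. These two algebras commute, since $M \subset Q \ovt N \otimes 1$ and $K^\op \subset 1 \otimes N' \ovt P$. The required expectations are the compositions
\begin{gather*}
(K^\op)' \cap \mathcal P = Q \ovt ((K^\op)' \cap \cN) \to Q \ovt N \to M, \\
M' \cap \mathcal P = (M' \cap \cM) \ovt P \to N' \ovt P \to K^\op.
\end{gather*}

For groups, $L^\infty(G)$ with left and right translations gives reflexivity, and the definition is symmetric. Let $\cM$ couple $G$ and $H$, let $\cN$ couple $H$ and $K$, and put $\mathcal P = (\cM \ovt \cN)^H$. Take a $G$-cutoff $a \in \cM$ and an $H$-cutoff $b \in \cN$. The element $\int_H \sigma_h(a) \otimes \sigma_h(b) \, dh$ is bounded by $\|a\|$ and lies in $\mathcal P$. By Tonelli's theorem it is a $G$-cutoff.

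If $\nu$ is the $H$-invariant state on $\cM^G$, then $\nu \otimes \id$ maps $\mathcal P^G = (\cM^G \ovt \cN)^H$ into $\cN^H$. Composing with the $K$-invariant state on $\cN^H$ gives a faithful normal $K$-invariant state on $\mathcal P^G$. The other two conditions follow by exchanging $G$ and $K$.
\end{proof}

\section{Inducing invariant states for locally compact groups}

In this section we fix an action $G \times H \curvearrowright^\sigma \cM$ such that $H$ has a cutoff and $\cM^H$ has a faithful normal $G$-invariant state $\mu$. The letter $g$ denotes an element of $G$, the letter $h$ denotes an element of $H$, and $\Delta$ is the modular function of $H$.

The formula $\mathcal T(x) = \int_H \sigma_h(x) \, dh$ defines a faithful normal operator-valued weight from $\cM$ to $\cM^H$. Put
\[
\mathfrak p = \{ x \in \cM_+ \mid \mathcal T(x) \text{ is bounded} \}, \qquad \mathfrak n = \{ a \in \cM \mid a^*a \in \mathfrak p \}.
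\]
Both sets are $G \times H$-invariant. If $c$ is a cutoff, then the left ideal $\mathfrak n$ contains every $\sigma_h(c^{1/2})$. The supports of these elements have supremum $1$, so $\mathfrak n$ is ultraweakly dense. Thus $\varphi = \mu \circ \mathcal T$ is a faithful normal semi-finite weight, and
\begin{equation}\label{eq:scaling}
\varphi \circ \sigma_g = \varphi, \qquad \varphi \circ \sigma_h = \Delta(h)^{-1}\varphi.
\end{equation}
For $x \in \mathfrak p$ and $f \in C_b(H)$ we define
\[
\xi_x = J\widehat{x^{1/2}}, \qquad \omega_x = \langle \, \cdot \, \xi_x, \xi_x \rangle \in \cM_*, \qquad \chi_x(f) = \int_H f(h) \sigma_h(x) \, dh \in \cM.
\]
The map $\chi_x$ is positive with norm $\|\mathcal T(x)\|$, and $\sigma_s(\chi_x(f)) = \chi_x(L_sf)$ for $s \in H$.

\begin{lem}\label{lem:reciprocity}
The following hold.
\begin{enumerate}[$($i$)$]
\item For $x, y \in \mathfrak p$, $f \in C_b(H)$ and $g \in G$,
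\[
\omega_y(\sigma_g(\chi_x(f))) = \omega_x(\sigma_{g^{-1}}(\chi_y(\check f))).
\]
\item If $c$ is a cutoff for $H$, then $\omega_c$ restricts to $\mu$ on $\cM^H$.
\item The functionals $\omega_y$, $y \in \mathfrak p$, span a norm dense subspace of $\cM_*$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:leftright},
\[
\omega_y(x) = \| x^{1/2} J\widehat{y^{1/2}} \|^2 = \| y^{1/2} J\widehat{x^{1/2}} \|^2 = \omega_x(y).
\]
By \eqref{eq:scaling}, $\xi_{\sigma_g\sigma_h(x)} = \Delta(h)^{-1/2}\sigma_g^0\sigma_h^0\xi_x$. Together these give
\[
\omega_y(\sigma_g\sigma_h(x)) = \omega_{\sigma_g\sigma_h(x)}(y) = \Delta(h)^{-1}\omega_x(\sigma_{g^{-1}}\sigma_{h^{-1}}(y)).
\]
Multiplying by $f(h)$, integrating, and replacing $h$ by $h^{-1}$ proves (i).

For positive $d \in \cM^H$, put $y = d^{1/2}cd^{1/2}$, so that $\chi_y(1) = \mathcal T(y) = d$. By (i),
\[
\omega_c(d) = \omega_y(\chi_c(1)) = \omega_y(1) = \varphi(y) = \mu(d),
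\]
which proves (ii).

Let $p$ be the projection onto the closure of $\{ J\hat a \mid a \in \mathfrak n \}$. This subspace is invariant under $J\cM J$ and under each $\sigma_h^0$, so $p \in \cM^H$. It contains $\xi_c$, so $\mu(1 - p) = 0$ by (ii), and $p = 1$. If $a = v|a| \in \mathfrak n$, then $J\hat a = JvJ\xi_{a^*a}$, and the vector functional of $J \hat a$ is $\omega_{a^*a}$. By polarization, an element of $\cM$ annihilated by all the $\omega_y$ is zero. The Hahn--Banach theorem now gives (iii).
\end{proof}

\begin{lem}\label{lem:mixing}
Suppose that the Koopman representation of $G$ is mixing. If $x \in \mathfrak p$ and $k \in C_0(H)$, then $\sigma_g(\chi_x(k)) \to 0$ ultraweakly as $g \to \infty$.
\end{lem}
\begin{proof}
We have $x \in \mathfrak n_\varphi$, since $x^2 \leq \|x\|x$. For $y \in \mathfrak p$, \eqref{eq:leftright} gives
\[
\omega_y(\sigma_g(x)) = \langle Jy^{1/2}J\sigma_g^0\hat x, \xi_y \rangle \to 0.
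\]
Hence $\sigma_g(x) \to 0$ ultraweakly by Lemma~\ref{lem:reciprocity}(iii). If $k \in C_c(H)$ and $\omega \in \cM_*$, then $\omega(\sigma_g(\chi_x(k))) = \omega'(\sigma_g(x))$, where $\omega' = \int k(h) \, \omega \circ \sigma_h \, dh \in \cM_*$. This proves the lemma for $k \in C_c(H)$. The general case follows because $\chi_x$ is bounded.
\end{proof}

\begin{prop}\label{prop:compare}
Suppose that the Koopman representation of $G$ is mixing. If $c$ and $c'$ are cutoffs for $H$ and $f \in \cS(H)$, then
\[
\sigma_g(\chi_c(f) - \chi_{c'}(f)) \to 0
\]
ultraweakly as $g \to \infty$.
\end{prop}
\begin{proof}
Fix $y \in \mathfrak p$ and put $b = \chi_y(\check f)$. For $s \in H$ we have $\sigma_s(b) - b = \chi_y(k)$, where $k(h) = (R_sf - f)(h^{-1})$ lies in $C_0(H)$. By Lemma~\ref{lem:mixing}, every ultraweak cluster point of $\sigma_{g^{-1}}(b)$, as $g \to \infty$, belongs to $\cM^H$. By Lemma~\ref{lem:reciprocity}(ii), $\omega_c - \omega_{c'}$ vanishes on $\cM^H$. Lemma~\ref{lem:reciprocity}(i) and ultraweak compactness of balls then give
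\[
\omega_y(\sigma_g(\chi_c(f) - \chi_{c'}(f))) = (\omega_c - \omega_{c'})(\sigma_{g^{-1}}(b)) \to 0.
\]
We conclude by Lemma~\ref{lem:reciprocity}(iii).
\end{proof}

\begin{thm}\label{thm:gponesided}
Let $G \times H \actson \cM$ be an action on a von Neumann algebra such that
\begin{enumerate}[$($i$)$]
\item $H$ has a cutoff;
\item $\cM^H$ has a faithful normal $G$-invariant state;
\item the Koopman representation of $G$ is mixing;
\item $\cM^G$ has an $H$-invariant state $\nu$, not necessarily normal.
\end{enumerate}
If $H$ is properly proximal, then so is $G$.
\end{thm}
\begin{proof}
Fix a cutoff $c$ for $H$. For $f \in \cS(H)$ and $\omega \in \cM_*$, define a bounded continuous function on $G$ by
\[
f_\omega(g) = \omega(\sigma_g(\chi_c(f))).
\]
For $s \in G$ we have $L_sf_\omega = f_{\omega \circ \sigma_{s^{-1}}}$, which is norm continuous in $s$. For $t \in G$, the element $\sigma_t(c)$ is another cutoff for $H$, and
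\[
f_\omega(gt) - f_\omega(g) = \omega(\sigma_g(\chi_{\sigma_t(c)}(f) - \chi_c(f))).
\]
Proposition~\ref{prop:compare} therefore shows that $f_\omega \in \cS(G)$.

Suppose that $m$ is a left-invariant state on $\cS(G)$. Define a unital positive map $\Xi: \cS(H) \to \cM$ by $\omega(\Xi(f)) = m(f_\omega)$. By invariance of $m$, it takes values in $\cM^G$. For $h \in H$ we have $(L_hf)_\omega = f_{\omega \circ \sigma_h}$, so $\Xi$ is $H$-equivariant. Thus $\nu \circ \Xi$ is a left-invariant state on $\cS(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
If $a$ is a cutoff for $G$, then $\xi \mapsto (g \mapsto a^{1/2}\sigma^0_{g^{-1}}\xi)$ is an isometry from $L^2\cM$ into $L^2(G; L^2\cM)$. It intertwines $\sigma^0$ with left translation, so the Koopman representation of $G$ is mixing. The same holds for $H$, and Theorem~\ref{thm:gponesided} applies in both directions.
\end{proof}

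\begin{examp}\label{ex:sharp}
Let $H = \mathbb F_2$, which is properly proximal. The groups $\mathbb Z$ and $\mathbb F_2 \times \mathbb Z$ are not, since they are inner amenable \cite{BIP}. Each of the following translation actions satisfies three of the hypotheses of Theorem~\ref{thm:gponesided}.
\begin{itemize}
\item Take $G = \mathbb Z$ and $\cM = \ell^\infty \mathbb Z$, with $H$ acting through a surjection onto $\mathbb Z$. Only (i) fails.
\item Take $G = H \times \mathbb Z$ and $\cM = \ell^\infty G$. Only (ii) fails, although $\cM^H = \ell^\infty \mathbb Z$ has a $G$-invariant state.
\item Take $G = H \times \mathbb Z$ and $\cM = \ell^\infty H$. Only (iii) fails.
\item Take $G = \mathbb Z < H$ and $\cM = \ell^\infty H$. Only (iv) fails.
\end{itemize}
\end{examp}

\section{Inducing conditional expectations}

In this section $\cM$ contains commuting copies of $M$ and $N^\op$, each with a fundamental domain, and $E: (N^\op)' \cap \cM \to M$ is a faithful normal conditional expectation. Using \eqref{eq:split}, we represent $\cM$ on $\mathcal H = L^2N \otimes L^2Q$. This is the standard representation of $P = N \ovt Q = (N^\op)' \cap \cM$. With $J = J_N \otimes J_Q$, we have
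\begin{equation}\label{eq:JMJ}
J\cM J = (1 \otimes Q)', \qquad JN^\op J = N \otimes 1.
\end{equation}
Let $V: L^2M \to \mathcal H$ be the isometry associated with $E$ in \eqref{eq:jones}.

\begin{lem}\label{lem:proper}
If $\varphi \in \partial M$, then the state $\psi = \varphi(V^* \cdot V)$ on $\cB(\mathcal H)$ is normal on $P$ and on $P'$, and vanishes on $\bK(L^2N) \otimes 1$.
\end{lem}
\begin{proof}
For $x \in P$ we have $V^*xV = E(x)$ and $V^*JxJV = J_ME(x)J_M$. This proves normality.

Let $\iota: \cB(L^2M) \to \cM$ be a fundamental domain for $M$. Write $\mathcal H \cong L^2M \otimes \mathcal L$ so that $\iota(S) = S \otimes 1$, and choose an orthonormal basis $(e_i)$ of $\mathcal L$. Since $V$ is left $M$-modular, $V\xi = \sum_i b_i\xi \otimes e_i$ with $b_i \in M'$ and $\sum_i b_i^*b_i = 1$. For a finite-rank projection $r$ on $L^2M$ and a finite set $I$ of indices,
\[
V^*\iota(r)V \leq \sum_{i \in I} b_i^*rb_i + \sum_{i \notin I} b_i^*b_i.
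\]
The state $\varphi$ annihilates the first sum and is normal on $M'$. Letting $I$ increase gives $\psi(\iota(r)) = 0$.

Now let $f$ be a rank-one projection on $L^2N$, and put $e = f \otimes 1 \in \cM$. We have $e\cM e = f \otimes Q$, and $\psi(f \otimes x) \leq \psi(1 \otimes x)$ for $x \in Q_+$. Since $\psi$ is normal on $1 \otimes Q \subset P$, the functional $\psi(e \cdot e)$ is normal on $\cM$. By the Cauchy--Schwarz inequality, $\psi(\iota(r)e) = 0$, and so
\[
\psi(e) = \psi((1 - \iota(r))e) \leq \psi(e(1 - \iota(r))e)^{1/2}.
\]
The right side tends to $0$ as $r$ increases to $1$. Thus $\psi(f \otimes 1) = 0$, and the projections $f$ span a dense subspace of $\bK(L^2N)$.
\end{proof}

\begin{prop}\label{prop:compress}
If $T \in \bS(N)$ and $x, y \in P$, then $V^*x^*(T \otimes 1)yV \in \bS(M)$.
\end{prop}
\begin{proof}
For $b \in M$, \eqref{eq:jones} gives
\[
[V^*x^*(T \otimes 1)yV, J_MbJ_M] = V^*x^*[T \otimes 1, JbJ]yV.
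\]
By Lemmas~\ref{lem:proper} and~\ref{lem:tensor}, every state in $\partial M$ annihilates this operator.
\end{proof}

\begin{thm}\label{thm:algonesided}
In the setting above, suppose that there is a conditional expectation $F: M' \cap \cM \to N^\op$, not necessarily normal, with $F(z) \neq 0$ for every non-zero central projection $z \in M$. If $N$ is properly proximal, then so is $M$.
\end{thm}
\begin{proof}
Suppose that $M$ is not properly proximal. By Lemma~\ref{lem:criterion} there is a completely positive $M$-bimodular map $\Phi: \bS(M) \to M$ such that $z = \Phi(1)$ is a non-zero central projection. We claim that there is a completely positive map $\Psi: \bS(N) \to \cB(\mathcal H)$ with
\begin{equation}\label{eq:Psi}
\langle \Psi(T)yV\eta, xV\xi \rangle = \langle \Phi(V^*x^*(T \otimes 1)yV)\eta, \xi \rangle
\end{equation}
for $x, y \in P$ and $\xi, \eta \in L^2M$.

By Proposition~\ref{prop:compress}, the right side of \eqref{eq:Psi} defines a sesquilinear form $B_T$ on the algebraic tensor product $P \odot L^2M$. For $v = \sum_i x_i \otimes \xi_i$, write $\bar v = \sum_i x_iV\xi_i$. Since $z = J_MzJ_M$,
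\[
B_1(v, v) = \sum_{i,j} \langle zE(x_i^*x_j)\xi_j, \xi_i \rangle = \| JzJ\bar v \|^2.
\]
If $0 \leq T \leq 1$, then complete positivity of $\Phi$ gives $0 \leq B_T \leq B_1$, and hence $|B_T(v, w)| \leq \|\bar v\| \|\bar w\|$. Such operators $T$ span $\bS(N)$, and the vectors $\bar v$ are dense in $\mathcal H$. So \eqref{eq:Psi} defines a positive linear map $\Psi$ with $\Psi(1) = JzJ$. The same positivity argument applies to matrices over $\bS(N)$, which proves the claim.

We read off three properties from \eqref{eq:Psi}.
\begin{itemize}
\item We have $\Psi(aTb) = (a \otimes 1)\Psi(T)(b \otimes 1)$ for $a, b \in N$, since $a \otimes 1$ and $b \otimes 1$ can be absorbed into $x$ and $y$.
\item The operator $\Psi(T)$ commutes with $1 \otimes Q$, since $1 \otimes Q$ lies in $P$ and commutes with $T \otimes 1$.
\item The operator $\Psi(T)$ commutes with $JMJ$, since $JbJyV\eta = yVJ_MbJ_M\eta$ for $b \in M$, and $\Phi$ takes values in $M$.
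\end{itemize}
By \eqref{eq:JMJ}, the last two properties say that $J\Psi(T)J \in M' \cap \cM$. We may therefore define
\[
\Phi'(T) = J \, F(J\Psi(T)J) \, J \in N \otimes 1.
\]
The map $\Phi'$ is linear, completely positive and $N$-bimodular, and $\Phi'(1) = JF(z)J \neq 0$. By Lemma~\ref{lem:criterion}, $N$ is not properly proximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Both expectations in a coupling are faithful and normal, so Theorem~\ref{thm:algonesided} applies to $\cM$ and to $\cM^\op$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For a closed subgroup $G < H$, let $H$ act on $L^\infty(H)$ on the left and $G$ on the right. Hypotheses (i)--(iii) of Theorem~\ref{thm:gponesided} hold. Hypothesis (iv) asks for an invariant mean on $L^\infty(H/G)$, which is co-amenability. If $G$ is a lattice, the action is a von Neumann coupling and Theorem~\ref{thm:gp} applies. This proves (i).

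Part (ii) follows from Example~\ref{ex:subfactor} and Theorems~\ref{thm:algonesided} and~\ref{thm:alg}. By \cite{DKEP}, the algebra $L\Gamma$ in (iii) is properly proximal, and a properly proximal II$_1$ factor does not have property Gamma. So (iii) follows from Theorem~\ref{thm:alg}.
\end{proof}

\section{Comparison with tracial couplings}

We obtain a tracial coupling from a corner of the continuous core. Let $(R, \tau)$ be the hyperfinite II$_1$ factor. Tensoring with $R$ to produce fundamental domains is a device from \cite[Section 7]{IPR}.

\begin{lem}\label{lem:projections}
Let $\mathcal A$ be a von Neumann algebra.
\begin{enumerate}[$($i$)$]
\item Let $\tau_1$ and $\tau_2$ be normal traces on $\mathcal A$, each finite on some sequence of projections increasing to $1$. Then both are finite on a common non-zero projection.
\item If $d \in \mathcal A$ and $0 \leq d \leq 1$, then $d = (\id \otimes \tau)(q)$ for some projection $q \in \mathcal A \ovt R$.
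\item Let $\Tr$ be a faithful normal trace on $\mathcal A$. If projections $p$ and $q$ satisfy $\Tr(zp) = \Tr(zq) < \infty$ for all central projections $z$, then they are equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), choose projections $p_i$ with $\tau_i(p_i) < \infty$ and $p_1p_2 \neq 0$. The left support of $p_1p_2$ lies under $p_1$ and is equivalent to a subprojection of $p_2$. For (ii), embed $L^\infty[0,1]$ in $R$ preserving the trace, and let $q$ be the function $t \mapsto 1_{[t,1]}(d)$. Part (iii) follows from the comparison theorem.
\end{proof}

\begin{lem}\label{lem:cutoff}
Let a countable group $\Lambda$ act on a semi-finite algebra $(\cN, \Tr)$, preserving the trace and with a cutoff $c$ of finite trace. For any outer action $\Lambda \actson R$, the diagonal action on $\cN \ovt R$ has a finite-trace fundamental domain.
\end{lem}
\begin{proof}
Realize $\mathcal C = (\cN \ovt R) \rtimes \Lambda$ as the bounded matrices $(X_{s,t})_{s,t \in \Lambda}$ over $\cN \ovt R$ with $X_{sr,tr} = \sigma_{r^{-1}}(X_{s,t})$. An element $x \in \cN \ovt R$ corresponds to the diagonal matrix $\pi(x)$ with entries $\sigma_{s^{-1}}(x)$. The trace on $\mathcal C$ is $X \mapsto (\Tr \otimes \tau)(X_{e,e})$.

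If $X$ is central, then $X_{s,e}x = \sigma_{s^{-1}}(x)X_{s,e}$ for $x \in 1 \otimes R$. By outerness, $X_{s,e} = 0$ for $s \neq e$, and $X_{e,e} \in \cN \otimes 1$. So the center of $\mathcal C$ lies in $\pi(\mathcal Z(\cN) \otimes 1)$.

The column $W = (\sigma_{s^{-1}}(c^{1/2}) \otimes 1)_s$ satisfies $W^*W = 1$. Thus $WW^*$ is a projection in $\mathcal C$, with $(e,e)$ entry $c \otimes 1$. Choose a projection $q \in \cN \ovt R$ with $(\id \otimes \tau)(q) = c$. By Lemma~\ref{lem:projections}(iii), there is $v \in \mathcal C$ with $v^*v = WW^*$ and $vv^* = \pi(q)$.

The column $vW$ has the form $(\sigma_{s^{-1}}(a))_s$ for some $a \in \cN \ovt R$. From $(vW)(vW)^* = \pi(q)$ we get $aa^* = q$, so $a^*a$ is a projection of trace $\Tr(c)$. From $(vW)^*(vW) = 1$ we get $\sum_s \sigma_s(a^*a) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
One implication is Example~\ref{ex:tracial}. For the other, let $\cM$ be a von Neumann coupling and put $\cN = c(\cM)$.

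Suppose first that $\cM$ couples countable groups $\Gamma$ and $\Lambda$. Extend the action to $\cN$ and set $\mathcal A = \cN^{\Gamma \times \Lambda}$. Let $c \in \cM$ be a cutoff for $\Lambda$. The normal weight $\tau_\Lambda(a) = \Tr(c^{1/2}ac^{1/2})$ on $\mathcal A$ is a trace, because
\[
\tau_\Lambda(a^*a) = \sum_{s \in \Lambda} \| \sigma_s(c^{1/2}) a c^{1/2} \|_2^2 = \sum_{s \in \Lambda} \| c^{1/2} a \sigma_{s^{-1}}(c^{1/2}) \|_2^2 = \tau_\Lambda(aa^*).
\]
The weight $\varphi = \mu \circ \mathcal T$ in \eqref{eq:scaling} is $\Gamma \times \Lambda$-invariant, and $\varphi(c) = 1$. Hence $p_n^\varphi \in \mathcal A$, and $\tau_\Lambda(p_n^\varphi) < \infty$ by \eqref{eq:core}. A cutoff $c'$ for $\Gamma$ gives a trace $\tau_\Gamma$ with the same properties.

By Lemma~\ref{lem:projections}(i), both traces are finite on some non-zero projection $p \in \mathcal A$. Then $pcp$ and $pc'p$ are finite-trace cutoffs in $p\cN p$. Let $\Gamma \times \Lambda$ act outerly on $R$, for instance by a Bernoulli shift with base $R$. By Lemma~\ref{lem:cutoff}, $p\cN p \ovt R$ is a tracial coupling.

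Now suppose that $\cM$ couples finite factors $M$ and $N$, with tracial states $\tau_M$ and $\tau_N$. Set $\mathcal A = M' \cap (N^\op)' \cap \cN$. Computing the core from a tensor product weight in \eqref{eq:split}, we find
\[
\cN = \cB(L^2N) \ovt c(Q), \qquad (N^\op)' \cap \cN = N \ovt c(Q) = c(N \ovt Q).
\]
Let $\Tr_N$ be the canonical trace on the last algebra. The faithful normal state $\psi = \tau_M \circ E$ on $N \ovt Q$ has $M$ in its centralizer. So the projections $p_n^\psi \in c(N \ovt Q)$ lie in $\mathcal A$, and $\Tr_N(p_n^\psi) < \infty$. Symmetrically we obtain a trace $\Tr_M$ on $M' \cap \cN$. By Lemma~\ref{lem:projections}(i), both traces are finite on some non-zero projection $p \in \mathcal A$.

Apply Lemma~\ref{lem:projections}(ii) to $d = (\tau_N \otimes \id)(p) \in c(Q)$. This gives a finite-trace projection $q \in c(Q) \ovt R$. Since $N$ and $R$ are factors, Lemma~\ref{lem:projections}(iii) shows that $p \otimes 1$ and $1 \otimes q$ are equivalent in $N \ovt c(Q) \ovt R$. A partial isometry between them commutes with $N^\op$. It therefore identifies the inclusion $N^\op \subset p\cN p \ovt R$ with
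\[
N^\op \subset \cB(L^2N) \ovt q(c(Q) \ovt R)q.
\]
Thus $N^\op$ has a finite fundamental domain in $p\cN p \ovt R$. By symmetry so does $M$, and $p\cN p \ovt R$ is a tracial coupling.
\end{proof}

Factoriality is needed in this theorem. The algebra $\cB(\ell^2)$ couples $\ell^\infty\mathbb N$ and $\mathbb C$, whereas a tracial coupling between them would be a finite algebra containing $\cB(\ell^2)$.

\begin{prop}\label{prop:type}
Let $M \sim_{vNE} N$ be factors with separable preduals. If $N$ is semi-finite, then so is $M$.
\end{prop}
\begin{proof}
Fix a faithful normal state $\varphi$ on $M$, with modular operator $\Delta_\varphi$, and write $\cM = \cB(L^2N) \ovt Q = \cB(L^2M) \ovt Q_1$. Choose faithful normal semi-finite weights $\omega$ on $Q$ and $\omega_1$ on $Q_1$.

The modular group $\id \otimes \sigma_t^\omega$ of $\cM$ fixes $N^\op$. Since $N$ is semi-finite, it restricts to a modular group of $N \ovt Q$. Perturb it by a Connes cocycle in $N \ovt Q$ so that this restriction becomes $\sigma_t^{\varphi \circ E}$. We obtain a modular group $\alpha_t$ of $\cM$ that fixes $N^\op$ and restricts to $\sigma_t^\varphi$ on $M$.

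Likewise, $\Ad(\Delta_\varphi^{-it}) \otimes \sigma_t^{\omega_1}$ is a modular group of $\cM$ that restricts to a modular group of $M' \ovt Q_1$. Perturb it by a cocycle in $M' \ovt Q_1$ so that this restriction is the modular group of a trace on $N^\op$ composed with $F$. We obtain a modular group $\beta_t$ that fixes $N^\op$ and restricts to $\sigma_{-t}^\varphi$ on $M$.

By the cocycle theorem, $\alpha_t = \Ad(u_t) \circ \beta_t$ for a strongly continuous path of unitaries $u_t \in \cM$ with $u_0 = 1$. These commute with $N^\op$ and satisfy $u_tx = \sigma_{2t}^\varphi(x)u_t$ for $x \in M$. Hence $E(u_t)x = \sigma_{2t}^\varphi(x)E(u_t)$, and $E(u_t) \neq 0$ for small $t$. Since $M$ is a factor, $\sigma_t^\varphi$ is inner for small $t$, and therefore for all $t$. A factor with separable predual whose modular automorphisms are all inner is semi-finite \cite{Co}.
\end{proof}

\section{Open problems}

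The arguments above compare two fundamental domains or cutoffs at a time. They do not settle Problems 7 and 9 of \cite{IPR}, on inducing bounded cohomology and on coarse embeddability into Hilbert space. The usual proofs for measure equivalence use the joint distribution of at least three fundamental domains, and we have no substitute for this. The extended relation also raises the following questions.

\begin{problem}
The proof of Proposition~\ref{prop:type} shows that a coupling retains modular information. Which free Araki--Woods factors are von Neumann equivalent?
\end{problem}

\begin{problem}
Theorem~\ref{thm:alg} applies to the von Neumann algebras of compact quantum groups, and Theorem~\ref{thm:gp} to locally compact groups. Is there a common generalization to locally compact quantum groups?
\end{problem}

\begin{thebibliography}{DKEP}

\bibitem[Ba]{Ba} B.-O. Battseren, \emph{Von Neumann equivalence and group exactness}, arXiv:2202.13872.

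\bibitem[BIP]{BIP} R. Boutonnet, A. Ioana and J. Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021); arXiv:1809.01881.

\bibitem[Co]{Co} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{6} (1973), 133--252.

\bibitem[DL]{DL} S. Deprez and K. Li, \emph{Permanence properties of property A and coarse embeddability for locally compact groups}, arXiv:1403.7111.

\bibitem[DKEP]{DKEP} C. Ding, S. Kunnawalkam Elayavalli and J. Peterson, \emph{Properly proximal von Neumann algebras}, Duke Math. J. \textbf{172} (2023); arXiv:2204.00517.

\bibitem[DP]{DP} C. Ding and J. Peterson, \emph{Biexact von Neumann algebras}, arXiv:2309.10161.

\bibitem[DV]{DV} D. Drimbe and S. Vaes, \emph{W$^*$-correlations of II$_1$ factors and rigidity of tensor products and graph products}, arXiv:2507.04691.

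\bibitem[FT]{FT} A. Fern\'andez Quero and K. Toyosawa, \emph{Properly proximal countable measured groupoids}, arXiv:2609.01253.

\bibitem[Is]{Is} I. Ishan, \emph{Von Neumann equivalence and group approximation properties}, arXiv:2107.11335.

\bibitem[IPR]{IPR} I. Ishan, J. Peterson and L. Ruth, \emph{Von Neumann equivalence and properly proximal groups}, arXiv:1910.08682.

\bibitem[KKR]{KKR} J. Koivisto, D. Kyed and S. Raum, \emph{Measure equivalence for non-unimodular groups}, arXiv:1805.09063.

\bibitem[Ko]{Ko} H. Kosaki, \emph{Extension of Jones' theory on index to arbitrary factors}, J. Funct. Anal. \textbf{66} (1986), 123--140.

\bibitem[Ta]{Ta} M. Takesaki, \emph{Theory of operator algebras II}, Encyclopaedia of Mathematical Sciences, vol. 125, Springer, 2003.

\end{thebibliography}

\end{document}
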